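\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\F{\mathcal{F}}
\def\p{\mathcal{P}}
\def\ep{\varepsilon}
\def\dGP{d_{\rm GP}}
\def\Lim{\overline{\lim}\,}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\begin{document}
\title{Kingman's coalescent determines the tree-valued Fleming-Viot limit of neutral population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of finite population models in which the weight of every family is a martingale. We assume no exchangeability, no Markov property, and no mixing.
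The evolving genealogies converge to the tree-valued Fleming-Viot process, with Wright-Fisher diffusions for the family weights, if and only if two conditions hold: at each fixed time the genealogy of eight individuals converges to Kingman's coalescent, and the covariances between distinct families satisfy a one-sided bound.
The bound is automatic when the offspring numbers of distinct individuals are nonpositively correlated. For all such models, the backward coalescent limit thus implies the forward diffusion limit.
An example shows that this implication fails for coalescents with simultaneous multiple mergers.
\end{abstract}
\keywords{Invariance principle, Kingman's coalescent, Wright-Fisher diffusion, tree-valued Fleming-Viot process, non-exchangeable population model, Gromov-Prohorov metric.}
\subjclass[2020]{Primary 60F17, Secondary 60J90, 60G44, 60K35, 92D10}
\maketitle
{\footnotesize\tableofcontents}

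\section{Introduction}
Large neutral populations are approximated in two ways. Backward in time, the genealogy of a sample is described by Kingman's coalescent \cite{K82}. Forward in time, the frequency of a type is described by the Wright-Fisher diffusion. The tree-valued Fleming-Viot process of Greven, Pfaffelhuber, and Winter \cite{GPW13} combines the two, as it describes how the genealogy of the whole population evolves. Its robustness as a limit of Cannings models was conjectured in \cite[Remark 2.21]{GPW13}. Gufler \cite{G16} proves this conjecture, and its analog for the $\Xi$-coalescents of \cite{MS01,Schw00}.

In a Cannings model, the backward limit implies the forward limit because the ancestors of a sample are again a uniform sample, see also \cite{M01}. This argument is lost without exchangeability, since the locations of the ancestors are then correlated with the earlier genealogy. Kingman's coalescent nevertheless arises under strong migration \cite{NK02}, age structure \cite{SJ05}, seed banks \cite{KKL01}, and in voter models \cite{Cox89,O13}. Its appearance is even used to define the effective population size \cite{SKKLN05}. These results rest on a separation of time scales that is verified model by model.

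We ask whether the coalescent limit by itself implies the forward limit. The former concerns samples taken at one time, the latter concerns several times jointly. Type frequencies are martingales, but a martingale is not determined by its one-dimensional distributions, as the fake Brownian motions of \cite{A08,HK07} show. One might therefore expect populations that have Kingman genealogies at every time and yet evolve differently from the Wright-Fisher diffusion.

We show that there are no such populations when the offspring numbers of distinct individuals are nonpositively correlated. It even suffices to know the genealogy of eight individuals (Corollary~\ref{cor:neg}). More generally, Theorem~\ref{thm:main} gives necessary and sufficient conditions for the Fleming-Viot limit in arbitrary neutral models. Reproduction and migration may depend on the whole past, ancestral lineages may move in a correlated way, and the population size may be random. The result is particular to Kingman's coalescent: its analog for $\Xi$-coalescents is false (Proposition~\ref{prop:ex}).

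The idea of the proof is that a genealogical tree records the current rate of genetic drift near its leaves. We compare the weight of a family with an estimate of this weight that uses only its closely related pairs. The difference reverts to zero at a known rate, so its size reveals the strength of the noise that drives it. Averaging over many scales isolates the quadratic variation of the family weight and expresses it by a statistic of samples of size four. The variance of this statistic involves eight individuals. It can therefore be computed in Kingman's coalescent, where it is small.

The closest earlier result without exchangeability is due to Chen, Choi, and Cox \cite{CCC16}. For voter models, they characterize the Wright-Fisher limit by a condition on the quadratic variation, verify it under mixing assumptions, and deduce convergence of coalescence times. Our implication goes in the opposite direction. The Laplace functionals that we use were studied for the Fleming-Viot process itself by Depperschmidt, Greven, and Pfaffelhuber \cite{DGP13}. A general framework for coalescents in finite structured populations is given in \cite{AM24}.

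We define the models in Section~\ref{sec:prelim} and state the results in Section~\ref{sec:results}. Section~\ref{sec:limit} recalls the limit processes, and Section~\ref{sec:ex} contains the example. Section~\ref{sec:kingman} gives estimates for Kingman's coalescent. We study the increments of the family weights in Section~\ref{sec:incr}, identify their quadratic variation in Section~\ref{sec:qv}, and complete the proofs in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Metric measure spaces}
Let $\U$ be the set of isomorphy classes $[\![X,\rho,\mu]\!]$ of ultrametric probability spaces, where points at distance zero are identified. With the Gromov-Prohorov metric $\dGP$, it is complete and separable \cite{GPW09}. The distance $\dGP$ is the infimum of all $c$ for which some relation between the two spaces has distortion at most $2c$ and has probability at least $1-c$ under some coupling of the two measures, see \cite[Section 7]{G16}.

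For $\chi=[\![X,\rho,\mu]\!]$ and a bounded Lipschitz function $\phi$ of $n\times n$ distance matrices, we write
\[\nu^\chi\phi=\int\phi\big((\rho(x_i,x_j))_{i,j\le n}\big)\,\mu^{\otimes n}(dx).\]
The functions $\chi\mapsto\nu^\chi\phi$ are Lipschitz, closed under multiplication, and induce the topology. Hence they are convergence determining on $\U$, and their products are convergence determining on $\U^k$ \cite{BK10}.

If a sequence in $\U$ converges in distribution, then for all $\eta,\ep>0$ there is $\ell$ such that the $\ell$ heaviest closed balls of radius $\eta$ have expected total mass at least $1-\ep$ throughout the sequence. This follows from the tightness criterion in \cite{GPW09}.

\subsection{Neutral population models}
A \emph{population model} consists of a filtration $(\F_t,t\ge0)$ and the following objects. For each $t$, there is a finite set $V_t\subset\N$ of individuals, with a probability measure $\mu_t$ that gives their weights. For $s\le t$, there is an ancestor map $A_{s,t}:V_t\to V_s$, and $A_{r,s}\circ A_{s,t}=A_{r,t}$. The objects $V_t$, $\mu_t$, $A_{s,t}$ are $\F_t$-measurable. Reproduction occurs at a locally finite random set of times. If $(s,t]$ contains none of them, then $(V_s,\mu_s)=(V_t,\mu_t)$ and $A_{s,t}$ is the identity.

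Let $W_{s,t}$ be the image of $\mu_t$ under $A_{s,t}$. Thus $W_{s,t}(B)$ is the weight at time $t$ of the descendants of $B\subset V_s$. The model is \emph{neutral} if $(W_{s,t}(x),t\ge s)$ is a martingale for every $s$ and every $x\in V_s$. In a structured population with fixed structure, this is achieved by weighting individuals with their reproductive values, that is, with the stationary distribution of one ancestral lineage.

For $r\le s$, an \emph{$r$-family} at time $s$ is a nonempty set of the form $A_{r,s}^{-1}\{x\}$. We denote the partition of $V_s$ into $r$-families by $\p_{r,s}$. For $x,y\in V_t$, let
\[T_t(x,y)=t-\sup\{s\le t:A_{s,t}x=A_{s,t}y\},\]
where $\sup\emptyset=0$. Given an $\F_0$-measurable semi-ultrametric $\rho_0$ on $V_0$, the genealogical distances and the genealogical tree are
\[\rho_t(x,y)=2T_t(x,y)+\rho_0(A_{0,t}x,A_{0,t}y),\qquad\chi_t=[\![V_t,\rho_t,\mu_t]\!].\]

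A model with discrete generations and time scale $\gamma$ is included by letting $V_t$ be generation $\lfloor\gamma t\rfloor$. For Cannings models with $\gamma$ the inverse of the pairwise coalescence probability, the distances $\rho_t$ differ from those in \cite{G16} by at most $2/\gamma$.

\section{Invariance principles}\label{sec:results}
We consider a sequence of neutral models indexed by $N$. We usually suppress this index, and unspecified limits are taken as $N\to\infty$. Let $\tau_{ij}$ be the coalescence times in Kingman's coalescent, where each pair merges at rate $1$.

\subsection{Necessary and sufficient conditions}
We use the following three conditions.
\begin{itemize}
\item[(K$_n$)] For each $t>0$, if $x_1,\ldots,x_n$ are sampled independently from $\mu_t$, then $(T_t(x_i,x_j))_{i,j\le n}$ converges in distribution to $(\tau_{ij}\wedge t)_{i,j\le n}$.
\item[(C)] There is $\kappa\ge0$ such that for all $0<r<s<t$,
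\[\E\sum_{F\ne F'\in\p_{r,s}}\Big(\E[W_{s,t}(F)W_{s,t}(F')\mid\F_s]-e^{\kappa(t-s)}\mu_s(F)\mu_s(F')\Big)_+\to0.\]
\item[(WF)] For all $0<r<s<t$, all polynomials $p$ on $\R^\ell$, and all $\F_s$-measurable partitions $(B_1,\ldots,B_\ell)$ of $V_s$ into unions of $r$-families,
\[\E\big[p\big((W_{s,t}(B_i))_{i\le\ell}\big)\,\big|\,\F_s\big]-P_{t-s}p\big((\mu_s(B_i))_{i\le\ell}\big)\to0\quad\text{in }L^1.\]
\end{itemize}
Here $(P_t)$ is the semigroup of the Wright-Fisher diffusion with $\ell$ types. In (K$_n$), the law is averaged over both the model and the sample. This is the usual form of a convergence theorem for the coalescent. Condition (C) limits the positive correlation between distinct families and allows any amount of negative correlation.

\begin{thm}\label{thm:main}
For a sequence of neutral models with $\rho_0=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Conditions {\rm(K$_8$)} and {\rm(C)} hold.
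\item[(ii)] Condition {\rm(WF)} holds, and $(\chi_t,t\ge0)$ converges in distribution, in the Skorohod space over $(\U,\dGP)$, to the tree-valued Fleming-Viot process started from the one-point space.
\end{enumerate}
In this case, {\rm(K$_n$)} holds for all $n$, and {\rm(C)} holds with $\kappa=0$.
\end{thm}

\subsection{General initial states}
We call a sequence of $\F_0$-measurable sets $B\subset V_0$ \emph{stable} if
\[\lim_{t\downarrow0}\limsup_{N\to\infty}\E|W_{0,t}(B)-\mu_0(B)|=0.\]
This excludes a jump at time zero, which (K$_n$) and (C) cannot detect.

\begin{thm}\label{thm:init}
Consider a sequence of neutral models that satisfies {\rm(K$_8$)} and {\rm(C)}.
\begin{enumerate}
\item[(i)] Assume that $\chi_0$ converges in distribution in $\U$. Assume also that for each $\eta>0$, every sequence of $\F_0$-measurable closed $\rho_0$-balls of radius $\eta$ is stable. Then $(\chi_t,t\ge0)$ converges in distribution in the Skorohod space to the tree-valued Fleming-Viot process with the limiting initial law.
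\item[(ii)] If $B$ is stable and $\mu_0(B)$ converges in distribution, then $(W_{0,t}(B),t\ge0)$ converges in distribution in the Skorohod space to the Wright-Fisher diffusion with the limiting initial law.
\end{enumerate}
\end{thm}

\subsection{Nonpositively correlated offspring numbers}
Consider models with discrete generations and time scales $\gamma\to\infty$. For an individual $x$ of a given generation, let $\mu(x)$ be its weight and $w(x)$ the total weight of its children. Neutrality means that $\E[w(x)\mid\text{past}]=\mu(x)$. We consider the condition that for some $\kappa\ge0$, in all generations and for all $x\ne y$,
\begin{equation}\label{eq:neg}
\Cov(w(x),w(y)\mid\text{past})\le\kappa\gamma^{-1}\mu(x)\mu(y).
\end{equation}

\begin{cor}\label{cor:neg}
For neutral models that satisfy \eqref{eq:neg}, condition {\rm(K$_8$)} is equivalent to assertion {\rm(ii)} of Theorem~\ref{thm:main}. If moreover
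\[\lim_{t\downarrow0}\limsup_{N\to\infty}\E\sum_{x\in V_0}W_{0,t}(x)^2=0,\]
then all sequences of sets are stable.
\end{cor}
\begin{proof}
By \eqref{eq:neg} and induction over the generations, disjoint $\F_s$-measurable sets $B,B'\subset V_s$ satisfy
\[\E[W_{s,t}(B)W_{s,t}(B')\mid\F_s]\le(1+\kappa/\gamma)^{\gamma(t-s)+1}\mu_s(B)\mu_s(B').\]
This gives (C). Applied to singletons, it bounds $\E(W_{0,t}(B)-\mu_0(B))^2$ by $\E\sum_xW_{0,t}(x)^2+e^{\kappa t}-1+o(1)$.
\end{proof}

\begin{rem}
The following models are neutral and satisfy \eqref{eq:neg} with $\kappa=0$.
\begin{enumerate}
\item[(a)] Cannings models, also when the population size and the offspring law are random and depend on the past. Here the $w(x)$ are conditionally exchangeable with sum $1$.
\item[(b)] Models in which each individual $z$ independently picks its parent from $P(z,\cdot)$, where $P$ is any stochastic matrix with stationary distribution $\mu$. This includes Wright-Fisher models with arbitrary spatial structure or seed banks.
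\item[(c)] Models with uniform weights in which disjoint groups are chosen, each group independently performs a Cannings step, and the offspring are then permuted. The groups and the permutation may be arbitrarily correlated and may depend on the past.
\end{enumerate}
In Moran and voter models in continuous time, each reproduction event moves weight from one individual to another. The products in (C) are then supermartingales, so (C) holds as well.
\end{rem}

\begin{rem}
For Cannings models, Corollary~\ref{cor:neg} and Theorem~\ref{thm:init} recover the Kingman case of the invariance principle in \cite{G16}. There, three individuals suffice in place of eight \cite{M00}. We do not know the least possible sample size in Theorem~\ref{thm:main}. We also do not know whether (C) follows from neutrality and the validity of (K$_n$) for all $n$.
\end{rem}

\section{The limit processes}\label{sec:limit}
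Let $(\Pi_t)$ be Kingman's coalescent on $\{1,\ldots,n\}$. Let $\Pi_t(i)$ be the number of the block that contains $i$, where blocks are ordered by their least elements.

The Wright-Fisher diffusion with $\ell$ types has the generator $\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j$. Its semigroup preserves the polynomials of any given degree. Started from $x$, a sample of size $n$ at time $t$ has the following law: the blocks of $\Pi_t$ receive independent types with distribution $x$. See \cite[Chapter 10]{EK86}.

For a bounded Lipschitz function $\phi$ of $n\times n$ distance matrices, we set
\[S_t\phi(\rho)=\E\,\phi\Big(\big(2(\tau_{ij}\wedge t)+\rho(\Pi_t(i),\Pi_t(j))\big)_{i,j\le n}\Big).\]
The semigroup $(S_t)$ does not increase the supremum or the Lipschitz constant for the maximum norm, and $\|S_t\phi-\phi\|_\infty=O(t)$. By the existence and duality results of \cite{GPW13}, the tree-valued Fleming-Viot process $(\zeta_t)$ is the Markov process with continuous paths in $\U$ that satisfies
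\begin{equation}\label{eq:dual}
\E[\nu^{\zeta_t}\phi\mid\zeta_v,v\le s]=\nu^{\zeta_s}S_{t-s}\phi.
\end{equation}

\section{An example}\label{sec:ex}
Let $U$ be uniform on $[0,1]$. Let $\Xi$ be the probability measure for which $|x|_2^{-2}\Xi(dx)$ is $3/2$ times the law of the decreasing rearrangement of $(U,1-U)$. For the tree-valued $\Xi$-Fleming-Viot process with values in the space of distance matrix distributions, we refer to \cite{G16}.

\begin{prop}\label{prop:ex}
There are neutral models with iid generations that satisfy \eqref{eq:neg} with $\kappa=0$ and have the following properties. The genealogies of samples of all sizes converge to the $\Xi$-coalescent at all times. The two-dimensional distributions of the evolving genealogy do not converge to those of the tree-valued $\Xi$-Fleming-Viot process.
\end{prop}
\begin{proof}
The function
\[\psi(x,y)=1+\tfrac{\pi^2}{50}\,(\cos\pi x\cos\pi y-4\cos2\pi x\cos2\pi y)\]
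is a symmetric probability density on $[0,1]^2$. It has uniform marginals and is bounded by $2$. If $(\xi,\xi')$ has density $\psi$, then a point $z$ lies between $\xi$ and $\xi'$ with probability
\[G(z)=2z(1-z)+\tfrac1{25}(\sin^22\pi z-\sin^2\pi z).\]
Note that $\int_0^1G=1/3$, as for the uniform density.

We take the individuals $1,\ldots,N$ with uniform weights, and $\gamma=N$. With probability $1-3/(2N)$, each individual is replaced by one child with the same label. Otherwise an event occurs, for which we draw $U$ and $(\xi,\xi')$ independently. The individuals $i\le NU$ get the parent $\lceil N\xi\rceil$, and the others get the parent $\lceil N\xi'\rceil$. The model is neutral, as the marginals of $\psi$ are uniform. Given an event, $w(x)w(y)$ is at most $1/4$ and is nonzero with probability at most $4N^{-2}$. This yields \eqref{eq:neg}.

In the limit, the individuals are the points of $[0,1]$ and events occur at rate $3/2$. The most recent event splits a sample according to $(U,1-U)$. If two lineages remain, they merge at each earlier event independently with probability $2/3$. This is the $\Xi$-coalescent.

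Fix $0<r<s<t$. Let $Z_v$ be the conditional probability that two individuals sampled at time $v$ lie in different $r$-families. It is a function of the distance matrix distribution, and is continuous at almost every limiting state. Consider the limit on the event $\{0<Z_s<1\}$, which has positive probability. There the $r$-families at time $s$ are $[0,U]$ and $(U,1]$, where $U$ belongs to the last event before $s$ and is uniform. Hence $Z_s=2U(1-U)$. Conditioning on the number of events in $(s,t]$ gives
\[\E[Z_t\mid\F_s]=\alpha Z_s+\alpha'G(U),\]
with constants $\alpha,\alpha'>0$ that depend only on $t-s$. In the $\Xi$-Fleming-Viot process the two parents are sampled independently, so the same formula holds with $2U(1-U)$ in place of $G(U)$. Since $G(U)$ is a different function of $Z_s$, the two laws of $(Z_s,Z_t)$ differ.
\end{proof}

\section{Estimates for Kingman's coalescent}\label{sec:kingman}
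\subsection{Polynomials}
Consider Kingman's coalescent on $\N$, stopped at a time $d\ge0$. Let $T(i,j)=\tau_{ij}$ if $\tau_{ij}\le d$, and $T(i,j)=\infty$ otherwise. We attach marks $c(i)$ that are constant on the blocks at time $d$. They are either all equal to $1$ (\emph{trivial marks}) or independent fair signs for the blocks (\emph{random marks}). We write $\E_d$ for the expectation.

Let $\varphi$ be a function of $n$ indices from the algebra generated by the $c(i)$ and the $e^{-\theta T(i,j)}$, $\theta>0$. By exchangeability, the average $\Phi$ of $\varphi$ over all $n$-tuples of indices exists a.\,s. We call $\Phi$ a \emph{polynomial of degree $n$}, and we write such averages as integrals with respect to the sampling measure $\mu$. Let $L\Phi$ be the average of
\[\sum_{i<j}\Big(\frac{\partial\varphi}{\partial T(i,j)}+\varphi\circ\theta_{ij}-\varphi\Big),\]
where $\theta_{ij}$ replaces the index $j$ by $i$. Conditioning on an initial time interval of the coalescent gives
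\begin{equation}\label{eq:fwd}
\partial_d\,\E_d\Phi=\E_dL\Phi.
\end{equation}
Let $\nabla\Phi(x)$ be the sum over $i\le n$ of the averages of $\varphi$ with the $i$-th index fixed at $x$. Collecting the pairs with one index in each factor, we obtain the product rule
\begin{equation}\label{eq:prod}
L(\Phi\Psi)=\Phi L\Psi+\Psi L\Phi+\Cov_\mu(\nabla\Phi,\nabla\Psi).
\end{equation}

For $\lambda\ge2$, we define
\begin{equation}\label{eq:defs}
\begin{gathered}
k_\lambda(x,y)=\lambda e^{-(\lambda-1)T(x,y)},\qquad h_\lambda(x)=\int k_\lambda(x,y)\mu(dy),\\
X=\mu(c),\qquad H_\lambda=\mu(ch_\lambda),\qquad Y_\lambda=H_\lambda-X.
\end{gathered}
\end{equation}
Then $LX=0$ and $LH_\lambda=-(\lambda-1)H_\lambda+\lambda X-H_\lambda$. Also, $k_\lambda(x,y)>0$ implies $c(x)=c(y)$. Hence
\[LY_\lambda=-\lambda Y_\lambda,\qquad\nabla Y_\lambda=c(2h_\lambda-1).\]

Given $m\in\N$, a bar denotes the arithmetic mean over the $m$ parameters $2\lambda,4\lambda,\ldots,2^m\lambda$. We set
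\begin{equation}\label{eq:R}
\bar g=c(2\bar h-1),\qquad Q=2\,\bar Y\cdot\frac1m\sum_{i=1}^m2^i\lambda\,Y_{2^i\lambda},\qquad R_\lambda=Q-\Var_\mu(\bar g).
\end{equation}
The polynomial $R_\lambda$ has degree $4$, and $R_\lambda=-L(\bar Y^2)$ by \eqref{eq:prod}.

\subsection{Moment bounds}
\begin{lem}\label{lem:king}
Let $0<\delta<d_1$. For both kinds of marks and all $d\ge\delta$,
\begin{equation}\label{eq:mom}
\E_d\,\mu(h_\lambda^4)\le180,\qquad\E_dY_\lambda^4\le C\lambda^{-2},\qquad\E_d\,\mu((\bar h-1)^2)\le3/m+2e^{-\lambda\delta},
\end{equation}
where $C$ depends only on $\delta$. Moreover, for all $m$ and $\ep>0$, there are $J\in\N$ and arbitrarily large $\lambda^{(1)},\ldots,\lambda^{(J)}$ with
\begin{equation}\label{eq:lln}
\int_\delta^{d_1}\E_d\Big[\Big(\frac1J\sum_{j=1}^JR_{\lambda^{(j)}}\Big)^2\Big]\,\mathrm{d}d\le\ep.
\end{equation}
\end{lem}
\begin{proof}
Let $\tau$ be the time to the most recent common ancestor of five individuals. Then
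\[\E_d\,\mu(h_\lambda^4)\le\lambda^4\,\E e^{-(\lambda-1)\tau}=\lambda^4\prod_{b=2}^5\frac{\binom b2}{\binom b2+\lambda-1}\le180.\]
Let $y(d)=\E_dY_\lambda^4$, so that $y(0)\le1$. By \eqref{eq:fwd}, \eqref{eq:prod}, and the first bound,
\[y'=-4\lambda y+6\,\E_d[Y_\lambda^2\Var_\mu(\nabla Y_\lambda)]\le-4\lambda y+C\sqrt y\le-2\lambda y+C/\lambda.\]
Hence $y(d)\le e^{-2\lambda d}+C\lambda^{-2}$, which gives the second bound.

We have $\E_d\,\mu(h_\lambda)=1-e^{-\lambda d}$. For $\lambda\le\lambda'$, conditioning on the first merger among three individuals gives
\[\E_d\,\mu(h_\lambda h_{\lambda'})\le\frac{\lambda\lambda'}{\lambda+\lambda'+1}\Big(\frac1\lambda+\frac1{\lambda'}+\frac1{\lambda+\lambda'-1}\Big)\le1+\frac\lambda{\lambda'}.\]
The third bound follows as $\sum_{i,j\le m}2^{-|i-j|}\le3m$.

By \eqref{eq:mom}, $\E_dR_\lambda^2$ is bounded uniformly in $\lambda$ and $d\ge\delta$ for fixed $m$. For a fixed polynomial $\Phi$, equations \eqref{eq:fwd} and \eqref{eq:prod} yield
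\[\E_d[\Phi R_\lambda]=-\partial_d\,\E_d[\Phi\bar Y^2]+\E_d\big[\bar Y^2L\Phi+2\bar Y\Cov_\mu(\nabla\Phi,\bar g)\big].\]
As $\Phi$, $L\Phi$, and $\nabla\Phi$ are bounded, the integral over $[\delta,d_1]$ tends to zero as $\lambda\to\infty$. We apply this with $\Phi=R_{\lambda^{(i)}}$ for $i<j$ to choose $\lambda^{(j)}$ recursively, making the off-diagonal terms in \eqref{eq:lln} contribute at most $\ep/2$. The diagonal terms contribute $O(1/J)$.
\end{proof}

\section{Increments of the family weights}\label{sec:incr}
From now on, we assume neutrality, (K$_8$), and (C). These properties are preserved when independent randomness is added to $\F_0$, and we use such randomness for marks and labels.

\subsection{Setting}
Fix $0<r<s_0<t$ and let $\delta=s_0-r$. We put trivial or random marks on $V_r$, and descendants inherit them. For $s\ge s_0$ and $x,y\in V_s$, let $T(x,y)=T_s(x,y)$ if $x$ and $y$ lie in the same $r$-family, and $T(x,y)=\infty$ otherwise. With $\mu=\mu_s$, formulas \eqref{eq:defs} and \eqref{eq:R} define processes $X_s$, $H_{\lambda,s}$, $Y_{\lambda,s}$, $Q_s$, and $R_{\lambda,s}$. The process $X$ is a martingale.

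By (K$_8$), the expectation of every polynomial of degree at most $8$ converges to its value under $\E_{s-r}$. So Lemma~\ref{lem:king} applies in the limit $N\to\infty$. Sample size eight is needed for $Y_\lambda^4$ and for the products $R_\lambda R_{\lambda'}$.

\begin{lem}\label{lem:dust}
For each $\delta'>0$, there are numbers $\ep(\eta,\delta')$, tending to zero as $\eta\to0$, such that for all $s>\delta'$,
\[\limsup_{N\to\infty}\E\sum_{F\in\p_{s-\delta',s}}\mu_s(F)\mathbf 1\{\mu_s(F)<\eta\}\le\ep(\eta,\delta').\]
\end{lem}
\begin{proof}
Define $\bar h$ with $r=s-\delta'$. Then $\bar h\le2^m\lambda\mu_s(F)$ on $F$. For $\eta\le2^{-m-1}/\lambda$, Chebyshev's inequality and \eqref{eq:mom} bound the left-hand side by $4(3/m+2e^{-\lambda\delta'})$.
\end{proof}

We divide $[s_0,t]$ into steps of length $u=2^{-j}(t-s_0)$. Sums over $s$ run over the left endpoints $s_0,s_0+u,\ldots,t-u$. We write
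\[\Delta Z_s=Z_{s+u}-Z_s,\qquad W=W_{s,s+u},\qquad M_s=W-\mu_s,\qquad\Lim=\limsup_{u\to0}\limsup_{N\to\infty}.\]
We denote by $o(u)$ any array of random variables $Z_s$ with $\Lim\sum_s\E|Z_s|=0$. All other parameters, in particular $m$ and $\lambda$, are fixed in this limit. Constants $C$ may depend on $\kappa$, $\delta$, and $t$. Constants $C_m$ may also depend on $m$. Neither depends on $\lambda$.

An array of $\F_s$-measurable functions $g=g_s$ on $V_s$ is \emph{admissible} if
\[|g|\le K\quad\text{and}\quad|g(x)-g(y)|\le KT_s(x,y)\]
for a constant $K$ that does not depend on $N$, $u$, or $s$. Uniformly bounded $\F_s$-measurable functions that are constant on $r$-families are admissible. So is $h_\lambda$, by ultrametricity. Sums and products of admissible functions are admissible.

We call the elements $a,b$ of $\p_{s-u^2,s}$ \emph{atoms}. An admissible $g$ varies by at most $Ku^2$ on an atom, and $g(a)$ denotes its value at the least element of $a$. By (K$_2$),
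\begin{equation}\label{eq:atoms}
\E\sum_a\mu_s(a)^2\to1-e^{-u^2},\qquad\E\sum_aW(a)^2\to1-e^{-u-u^2}.
\end{equation}
For $a\ne b$, let $D(a,b)$ and $D'(a,b)$ be the positive and the negative part of
\[e^{\kappa u}\mu_s(a)\mu_s(b)-\E[W(a)W(b)\mid\F_s].\]
Condition (C) states that $\E\sum_{a\ne b}D'(a,b)\to0$. The conditional covariance of $W(a)$ and $W(b)$ is
\begin{equation}\label{eq:cov}
\Sigma(a,b)=(e^{\kappa u}-1)\mu_s(a)\mu_s(b)-D(a,b)+D'(a,b).
\end{equation}
The rows of the covariance matrix sum to zero, since $W$ has total mass $1$. Therefore
\begin{equation}\label{eq:row}
\sum_{b\ne a}D(a,b)\le\E[W(a)^2\mid\F_s]+(e^{\kappa u}-1)\mu_s(a)+\sum_{b\ne a}D'(a,b).
\end{equation}

\subsection{Variance and drift}
\begin{lem}\label{lem:var}
For admissible $g$,
\begin{align}
\sum_aW(a)^2g(a)&=u\mu_s(g)+o(u),\label{eq:diag}\\
\E[M_s(g)^2\mid\F_s]&\le Cu\mu_s(g^2)+o(u).\label{eq:var}
\end{align}
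\end{lem}
\begin{proof}
Fix $\delta'\in(0,\delta)$ and let $u^2<\delta'$. For $F\in\p_{s-\delta',s}$, let $\sigma(F)=\sum_{a\subset F}W(a)^2$. The expectations of
\[\sum_F\sigma(F)^2,\qquad\sum_F\sigma(F)W(F),\qquad\sum_FW(F)^2\]
are probabilities for the genealogy of at most four individuals sampled at time $s+u$. With $p=1-e^{-\delta'-u}$, their limits are $u^2p+O(u^3)$, $up+O(u^2)$, and $p$. By the martingale property,
\begin{equation}\label{eq:l2}
\E\sum_FM_s(F)^2=\E\sum_FW(F)^2-\E\sum_F\mu_s(F)^2\to e^{-\delta'}-e^{-\delta'-u}\le u.
\end{equation}
Together these give $\limsup_N\E\sum_F(\sigma(F)/u-\mu_s(F))^2\le Cu$.

At most $1/\eta$ families have weight at least $\eta$. In the limit, they contribute at most $(Cu/\eta)^{1/2}$ to $\E\sum_F|\sigma(F)/u-\mu_s(F)|$. By \eqref{eq:atoms}, the limit of $\E\sum_F\sigma(F)/u$ is at most $1+u$. Hence the other families contribute at most $u+2\ep(\eta,\delta')+(Cu/\eta)^{1/2}$. As $\eta$ is arbitrary,
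\[\sum_F|\sigma(F)-u\mu_s(F)|=o(u).\]
Since $g$ varies by at most $K\delta'$ on each $F$, and $\delta'$ is arbitrary, \eqref{eq:diag} follows.

For \eqref{eq:var}, we may assume that $g$ is constant on atoms, as this changes $M_s(g)$ by at most $2Ku^2$. By \eqref{eq:cov},
\[\E[M_s(g)^2\mid\F_s]=-\frac12\sum_{a\ne b}\Sigma(a,b)(g(a)-g(b))^2\le2\sum_ag(a)^2\sum_{b\ne a}D(a,b).\]
We conclude by \eqref{eq:row} and by \eqref{eq:diag} for $g^2$.
\end{proof}

We regard $k_\lambda$ and $k^c_\lambda(x,y)=c(x)k_\lambda(x,y)$ as bilinear forms on signed measures, and we set
\[q_\lambda=k_\lambda(M_s,M_s),\qquad q^c_\lambda=k^c_\lambda(M_s,M_s).\]
Let $\tau$ be an independent exponential random variable with rate $\lambda-1$. Then $k_\lambda(x,y)/\lambda$ is the probability, with respect to $\tau$ only, that $x$ and $y$ lie in the same $((s-\tau)\vee r)$-family. Hence $k_\lambda$ is positive semidefinite,
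\begin{equation}\label{eq:q}
q_\lambda=\lambda\,\E_\tau\sum_{F\in\p_{(s-\tau)\vee r,s}}M_s(F)^2,\qquad\text{and}\qquad|q^c_\lambda|\le q_\lambda.
\end{equation}

\begin{lem}\label{lem:drift}
We have
\begin{align}
&|\Delta Y_{\lambda,s}-M_s(c(2h_\lambda-1))-q^c_\lambda|\le2\lambda^2u,\label{eq:incr}\\
&\E[\Delta Y_{\lambda,s}\mid\F_s]=-\lambda uY_{\lambda,s}+e_{\lambda,s}+o(u),\label{eq:drift}
\end{align}
where $e_{\lambda,s}$ is $\F_s$-measurable, $|e_{\lambda,s}|\le C\lambda u$, and $\Lim\sum_s\E|e_{\lambda,s}|\le C$.
\end{lem}
\begin{proof}
We omit the index $\lambda$. If two individuals at time $s+u$ have distinct ancestors at time $s$, then their value of $T$ exceeds that of the ancestors by $u$. Otherwise it is at most $u$. Hence
\[\Big|H_{s+u}-e^{-(\lambda-1)u}k^c(W,W)\Big|\le\lambda^2u\sum_xW(x)^2,\qquad k^c(W,W)=H_s+2M_s(ch)+q^c.\]
As $\Delta X_s=M_s(c)$, this gives \eqref{eq:incr}.

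The kernel $k$ is constant on $a\times b$ for distinct atoms, and it equals $\lambda+O(\lambda^2u^2)$ on $a\times a$. By \eqref{eq:atoms} and \eqref{eq:diag},
\[\E[q^c\mid\F_s]=\lambda uX_s+\sum_{a\ne b}k^c(a,b)\Sigma(a,b)+o(u).\]
So \eqref{eq:drift} holds with
\[e_s=uH_s+\sum_{a\ne b}k^c(a,b)\Sigma(a,b).\]

We have $\limsup_N\E|H_s|\le1$. By (K$_2$) at the times $s$ and $s+u$,
\[\E\sum_{a\ne b}k(a,b)\mu_s(a)\mu_s(b)\to I,\qquad\E\sum_{a\ne b}k(a,b)W(a)W(b)\to e^{-u}I,\]
where $I=\int_{u^2}^{s-r}\lambda e^{-\lambda v}dv\le1$. Therefore
\[\limsup_{N\to\infty}\E\sum_{a\ne b}k(a,b)D(a,b)\le e^{\kappa u}-e^{-u}.\]
As $k$ and $D$ are nonnegative, \eqref{eq:cov} now yields $\limsup_N\E|e_s|\le Cu$, uniformly in $\lambda$.

Finally, $k\le\lambda$, \eqref{eq:row}, and \eqref{eq:diag} give $|e_s|\le C\lambda u+o(u)$. We truncate $e_s$ at $\pm C\lambda u$ and move the excess into the term $o(u)$.
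\end{proof}

\subsection{Absence of jumps}
\begin{lem}\label{lem:jump}
Let $\delta'\in(0,\delta]$. If $g_s$ is $\F_s$-measurable, constant on $(s-\delta')$-families, and bounded by $1$, then $M_s(g_s)^4=o(u)$. Moreover, $q_\lambda^2=o(u)$ for each $\lambda$.
\end{lem}
\begin{proof}
We split $[s_0,t]$ into dyadic intervals of length at most $\delta'/2$, and on each of them we take as the new $r$ the left endpoint minus $\delta'/2$. Thus we may assume for the first assertion that all $g_s$ are constant on $r$-families. We use trivial marks.

The elementary inequality $(y+z)^4\ge y^4+4y^3z+z^4/3$, together with \eqref{eq:drift} and \eqref{eq:mom}, gives
\begin{equation}\label{eq:fourth}
\Lim\sum_s\E(\Delta\bar Y_s)^4\le3\,\Lim\Big(\E\bar Y_t^4+4\sum_s\E\big[|\bar Y_s|^3\,|\E[\Delta\bar Y_s\mid\F_s]|\big]\Big)\le C_m\lambda^{-1/2}.
\end{equation}
As $M_s(1)=0$, inequality \eqref{eq:incr} yields
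\[\bar q\le|\Delta\bar Y_s|+2|M_s(\bar h-1)|+C_m\lambda^2u.\]
Since $g=g_s$ is constant on $r$-families, $M_s(g\bar h)=\bar k(g\mu_s,M_s)$. The Cauchy-Schwarz inequality for $\bar k$ gives
\[|M_s(g)|\le|M_s(g(1-\bar h))|+(\bar H_s\,\bar q)^{1/2}.\]

Fix $\eta>0$ and let $u$ be small. If $|M_s(g)|>\eta$, then at least one of
\[|M_s(g)|\mathbf 1\{\bar H_s>2\},\qquad|M_s(g(1-\bar h))|,\qquad|M_s(\bar h-1)|,\qquad|\Delta\bar Y_s|\]
exceeds $\eta'=(\eta/2)\wedge(\eta^2/32)$. We bound the first three probabilities by \eqref{eq:var} and \eqref{eq:mom}, noting that $\bar H_s=1+\bar Y_s$. We bound the last one by \eqref{eq:fourth}. This gives
\[\Lim\sum_s\P(|M_s(g)|>\eta)\le C(\eta')^{-4}\big(m^{-1}+C_m\lambda^{-1/2}\big).\]
Letting $\lambda\to\infty$ and then $m\to\infty$, we see that the left-hand side vanishes. As $|M_s(g)|\le2$, it follows from \eqref{eq:var} that $\Lim\sum_s\E M_s(g)^4\le C\eta^2$. This proves the first assertion.

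For the second assertion, let $Z=\sum_FM_s(F)^2$ be the sum in \eqref{eq:q}. Then $q_\lambda^2\le\lambda^2\E_\tau Z^2$. Let $g$ assign independent fair signs to the families in this sum. Then $Z=\E_gM_s(g)^2$, so $Z^2\le\E_gM_s(g)^4$. By the first assertion, the event $\{\tau\ge\delta'\}$ contributes $o(u)$. On $\{\tau<\delta'\}$, we use $Z^2\le2Z$ and \eqref{eq:l2} with $\tau$ in place of $\delta'$. This event contributes at most $C\lambda^3\delta'$ to $\Lim\sum_s\E q_\lambda^2$, and $\delta'$ is arbitrary.
\end{proof}

\section{Identification of the quadratic variation}\label{sec:qv}
We keep the setting of Section~\ref{sec:incr}. For an $\F_{s_0}$-measurable function $f:V_{s_0}\to\{-1,1\}$ that is constant on $r$-families, let $X^f_s=W_{s_0,s}(f)$ and
\[Z(f)=\sum_s\Big((\Delta X^f_s)^2-u\big(1-(X^f_s)^2\big)\Big).\]

\begin{prop}\label{prop:qv}
For every such $f$, we have $\Lim\E|Z(f)|=0$.
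\end{prop}
\begin{proof}
\emph{Step 1: an identity for $\bar Y$.} We first consider random marks $f=c$. Write $\xi_s=\Delta\bar Y_s-\E[\Delta\bar Y_s\mid\F_s]$. Summing $\Delta(\bar Y^2)_s=2\bar Y_s\Delta\bar Y_s+(\Delta\bar Y_s)^2$ over $s$ and inserting \eqref{eq:drift}, we obtain
\begin{equation}\label{eq:ito}
\sum_s\big((\Delta\bar Y_s)^2-uQ_s\big)=\bar Y_t^2-\bar Y_{s_0}^2-2\sum_s\bar Y_s\xi_s-2\sum_s\bar Y_s\bar e_s+\sum_so(u).
\end{equation}
By \eqref{eq:incr}, \eqref{eq:var}, and Lemma~\ref{lem:jump},
\begin{equation}\label{eq:lin}
(\Delta\bar Y_s)^2=M_s(\bar g)^2+o(u).
\end{equation}

We now show that the right-hand side of \eqref{eq:ito} is small for large $\lambda$. By \eqref{eq:mom}, the first two terms have limiting expectation at most $C/\lambda$. The third term is a martingale. By \eqref{eq:lin}, by \eqref{eq:var} for $\bar Y_s\bar g$, and by \eqref{eq:mom},
\[\Lim\E\Big(\sum_s\bar Y_s\xi_s\Big)^2\le C\,\Lim\sum_su\,\E[\bar Y_s^2\mu_s(\bar g^2)]\le C/\lambda.\]
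For the fourth term, we distinguish whether $|\bar Y_s|\le\eta$, and we use both bounds on $e_{\lambda,s}$:
\[|\bar Y_s\bar e_s|\le\eta|\bar e_s|+C_m\lambda u\,\eta^{-3}\bar Y_s^4.\]
With $\eta=\lambda^{-1/4}$, this gives $\Lim\sum_s\E|\bar Y_s\bar e_s|\le C_m\lambda^{-1/4}$. Altogether,
\begin{equation}\label{eq:step1}
\Lim\E\Big|\sum_s\big(M_s(\bar g)^2-uQ_s\big)\Big|\le C_m\lambda^{-1/4}.
\end{equation}

\emph{Step 2: averaging over scales.} Let $\lambda$ be so large that $e^{-\lambda\delta}\le1/m$. As $\bar g-c=2c(\bar h-1)$, \eqref{eq:mom} gives
\[\limsup_N\E\mu_s((\bar g-c)^2)\le C/m,\qquad\limsup_N\E\mu_s((\bar g+c)^2)\le C.\]
Recall that $\Delta X_s=M_s(c)$ and $\Var_{\mu_s}(c)=1-X_s^2$. The Cauchy-Schwarz inequality and \eqref{eq:var} yield
\[\Lim\sum_s\E\Big[\big|M_s(\bar g)^2-(\Delta X_s)^2\big|+u\big|\Var_{\mu_s}(\bar g)-(1-X_s^2)\big|\Big]\le Cm^{-1/2}.\]
With \eqref{eq:step1} and the definition of $R_\lambda$, it follows that
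\[\Lim\E\Big|Z(c)-u\sum_sR_{\lambda,s}\Big|\le Cm^{-1/2}+C_m\lambda^{-1/4}.\]

The variable $Z(c)$ does not depend on $\lambda$. We average the last bound over parameters $\lambda^{(1)},\ldots,\lambda^{(J)}$ that satisfy \eqref{eq:lln} with $d_1=t-r$ and are so large that the last term is at most $\ep$. By (K$_8$) and the convergence of Riemann sums,
\[\Lim\E\Big|u\sum_s\frac1J\sum_{j=1}^JR_{\lambda^{(j)},s}\Big|\le(t\ep)^{1/2}.\]
Hence $\Lim\E|Z(c)|\le Cm^{-1/2}+\ep+(t\ep)^{1/2}$. As $m$ and $\ep$ are arbitrary, $\Lim\E|Z(c)|=0$.

\emph{Step 3: arbitrary signs.} Let $f$ be given, and let $c$ be random marks independent of $f$ and the model. Let $f'$ equal $f$ on the $r$-families with $\mu_{s_0}$-weight at least $\eta$, and $c$ on the others. There are at most $1/\eta$ families of the first kind. So, given the model and $f$, the law of $f'$ has density at most $2^{1/\eta}$ with respect to the law of $c$. Hence $\Lim\E|Z(f')|=0$.

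The martingale $X^f-X^{f'}$ is bounded in absolute value by twice the weight of the descendants of the remaining families. In the limit, this weight has expectation at most $\ep(\eta,\delta)$ at all times. The increments of a martingale are orthogonal, so the Cauchy-Schwarz inequality gives
\[\Lim\E|Z(f)-Z(f')|\le4\ep(\eta,\delta)^{1/2}+4t\,\ep(\eta,\delta).\]
We let $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:wf}
Condition {\rm(WF)} holds. Moreover, if $B\subset V_{s_0}$ is an $\F_{s_0}$-measurable union of $r$-families, then for all $\eta>0$,
\begin{equation}\label{eq:mod}
\Lim\P\Big(\sup_{v,v'\in[s_0,t],\,|v-v'|\le u}|W_{s_0,v}(B)-W_{s_0,v'}(B)|>\eta\Big)=0.
\end{equation}
\end{prop}
\begin{proof}
Assertion \eqref{eq:mod} follows from Lemma~\ref{lem:jump} and Doob's inequality for fourth moments, applied on each step.

Let $(B_1,\ldots,B_\ell)$ be a partition as in (WF) at time $s_0$. Let $\mathbf X_s=(X^1_s,\ldots,X^\ell_s)$ with $X^i_s=W_{s_0,s}(B_i)$, and set
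\[Z^{ij}_s=\Delta X^i_s\Delta X^j_s-uX^i_s(\delta_{ij}-X^j_s).\]
We apply Proposition~\ref{prop:qv} to $f=2\cdot\mathbf 1_B-1$ for $B=B_i$, $B_j$, and $B_i\cup B_j$. This shows that $\Lim\E|\sum_sZ^{ij}_s|=0$. The same holds for the sum over any fixed dyadic subinterval.

Let $\psi$ be bounded and Lipschitz. On each dyadic subinterval of length $\ep$, we replace $\psi(s,\mathbf X_s)$ by its value at the left endpoint. By \eqref{eq:var}, this changes $\sum_s\psi(s,\mathbf X_s)Z^{ij}_s$ by $O(\sqrt\ep)$ in $L^1$ in the limit. Hence
\begin{equation}\label{eq:weighted}
\Lim\E\Big|\sum_s\psi(s,\mathbf X_s)Z^{ij}_s\Big|=0.
\end{equation}

For a polynomial $p$, let $p_s=P_{t-s}p$. Taylor's formula and the backward equation give
\[p_{s+u}(\mathbf X_{s+u})-p_s(\mathbf X_s)=\nabla p_s(\mathbf X_s)\cdot\Delta\mathbf X_s+\frac12\sum_{i,j}\partial_i\partial_jp_s(\mathbf X_s)Z^{ij}_s+O\big(|\Delta\mathbf X_s|^3+u|\Delta\mathbf X_s|+u^2\big).\]
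The remainder is $o(u)$ by \eqref{eq:var} and Lemma~\ref{lem:jump}. We sum over $s$, take the conditional expectation given $\F_{s_0}$, and use \eqref{eq:weighted}. This yields (WF).
\end{proof}

\section{Proofs of the invariance principles}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:init}]
We begin with (i).

\emph{Step 1: finite partitions.} Let $s\ge0$ and $\eta,\ep>0$. There are $\ell$ and $\F_s$-measurable partitions $(B_0,B_1,\ldots,B_\ell)$ of $V_s$ such that $B_1,\ldots,B_\ell$ have $\rho_s$-diameter at most $\eta$ and $\limsup_N\E\mu_s(B_0)\le\ep$. For $s>0$, we take the heaviest $(s-(\eta\wedge s)/2)$-families and use Lemma~\ref{lem:dust}. For $s=0$, we take the heaviest closed balls of radius $\eta$.

\emph{Step 2: the modulus of continuity.} Let $v,v'\in[s,s+\eta]$. We relate an individual at time $v$ to an individual at time $v'$ if both descend from the same $B_i$ with $i\ge1$. This relation has distortion at most $6\eta$, whence
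\begin{equation}\label{eq:gp}
\dGP(\chi_v,\chi_{v'})\le3\eta+W_{s,v}(B_0)+\sum_{i=1}^\ell|W_{s,v}(B_i)-W_{s,v'}(B_i)|.
\end{equation}
By the maximal inequality, $\sup_vW_{s,v}(B_0)$ exceeds $\eta$ with limiting probability at most $\ep/\eta$. The sum in \eqref{eq:gp} is controlled by \eqref{eq:mod} if $s>0$. Near time $0$, it is controlled by stability and the maximal inequality.

We cover $[0,t]$ by an arbitrarily short initial interval and $O(1+t/\eta)$ overlapping intervals $[s,s+\eta]$ with $s>0$. Then we let $\ep\to0$ and afterwards $\eta\to0$. It follows that for all $t$,
\begin{equation}\label{eq:modtree}
\sup_{v,v'\le t,\,|v-v'|\le u}\dGP(\chi_v,\chi_{v'})\to0\quad\text{in probability as $N\to\infty$ and then $u\to0$.}
\end{equation}

\emph{Step 3: one transition.} Let $s,u>0$. Sample $x_1,\ldots,x_n$ from $\mu_{s+u}$, and let $z_j=A_{s,s+u}x_j$. Let $\Pi$ be the partition of $\{1,\ldots,n\}$ by equality of the $z_j$. With the sets from Step 1, let $\iota_j$ be the index with $z_j\in B_{\iota_j}$. We claim that the conditional law of $(\Pi,\iota)$ given $\F_s$ is asymptotically the following one: the partition is distributed as Kingman's $\Pi_u$, and its blocks receive independent indices with law $(\mu_s(B_i))_{0\le i\le\ell}$.

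To see this, give independent uniform labels from $\{1,\ldots,J\}$ to the $(s-\delta')$-families, where $\delta'$ is small. Subdivide the $B_i$ according to the labels. By (K$_2$), the parts have weights $\mu_s(B_i)/J$, up to limiting errors $O(\sqrt{\delta'})$ in $L^1$. We apply (WF) to this finer partition and use the sampling formula from Section~\ref{sec:limit}. The partition of the sample by labels differs from $\Pi$ with limiting probability $O(\delta'+1/J)$. In the Wright-Fisher diffusion, it differs from $\Pi_u$ with probability $O(\sqrt{\delta'}+1/J)$, for the first term with a constant that depends on $J$. The claim follows by letting $\delta'\to0$ and then $J\to\infty$.

If $z_i\ne z_j$, then $\rho_{s+u}(x_i,x_j)=2u+\rho_s(z_i,z_j)$. Given $\F_s$, this is determined by $\iota_i$ and $\iota_j$ up to $2\eta$, unless one of them is $0$. Such an index occurs with limiting probability at most $n\ep$. If $z_i=z_j$, then $\rho_{s+u}(x_i,x_j)\le2u$, and this case occurs for some $i\ne j$ with limiting probability $O(u)$. Letting $\eta,\ep\to0$, we obtain
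\[\limsup_{N\to\infty}\E\Big|\E[\nu^{\chi_{s+u}}\phi\mid\F_s]-\nu^{\chi_s}S_u\phi\Big|\le C'u^2,\]
where $C'$ depends only on $n$ and the Lipschitz constant of $\phi$.

\emph{Step 4: conclusion.} We apply the last bound to the functions $S_v\phi$ on successive steps, sum, and let $u\to0$. For $0<s<t$, this gives
\[\E[\nu^{\chi_t}\phi\mid\F_s]-\nu^{\chi_s}S_{t-s}\phi\to0\quad\text{in }L^1.\]
By \eqref{eq:modtree}, this extends to $s=0$. Successive conditioning and comparison with \eqref{eq:dual} show that the finite-dimensional distributions converge. Together with \eqref{eq:modtree}, this implies convergence in the Skorohod space \cite[Corollary 3.7.4 and Theorem 3.7.8]{EK86}.

For (ii), note that the descendants of $B$ at any time $s>0$ form a union of $(s/2)$-families. So (WF) and \eqref{eq:mod} apply from each positive time on. Stability and the maximal inequality control the initial interval, and we conclude as in Step 4.
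\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Proposition~\ref{prop:wf} gives (WF). For $\rho_0=0$, the only ball is $V_0$, which is stable. So Theorem~\ref{thm:init} gives the convergence in (ii).

Assume (ii). The limit process is continuous, so $\chi_t$ converges in distribution for each $t$. As $\rho_t=2T_t$, equation \eqref{eq:dual} yields (K$_n$) for all $n$.

Let $0<r<s<t$ and $\ep>0$. Each closed $\rho_s$-ball of radius $s-r$ lies in a single $r$-family. As $\chi_s$ converges in distribution, there is $\ell$ such that the $\ell$ heaviest $r$-families have expected total weight at least $1-\ep$. For two distinct families $F,F'$ among these, (WF) gives
\[\E[W_{s,t}(F)W_{s,t}(F')\mid\F_s]-e^{-(t-s)}\mu_s(F)\mu_s(F')\to0\quad\text{in }L^1.\]
By neutrality, all other pairs contribute at most $2\ep$ to the expectation in (C). Hence (C) holds with $\kappa=0$.
\end{proof}

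\section*{List of notation}
{\small\noindent
$V_t$, $\mu_t$, $A_{s,t}$: individuals, weights, ancestor maps (Section~\ref{sec:prelim})\\
$W_{s,t}$: weights of the descendants; $\p_{r,s}$: partition of $V_s$ into $r$-families\\
$T_t$, $\rho_t$, $\chi_t$: coalescence times, genealogical distances, genealogical tree\\
$P_t$, $S_t$: semigroups of the limit processes (Section~\ref{sec:limit})\\
$k_\lambda$, $h_\lambda$, $X$, $H_\lambda$, $Y_\lambda$, $\bar g$, $Q$, $R_\lambda$: statistics of the marked genealogy, equations \eqref{eq:defs} and \eqref{eq:R}\\
$M_s$, $\Lim$, $o(u)$, $q_\lambda$: increment, iterated limit, negligible terms, quadratic term (Section~\ref{sec:incr})\par}

\begin{thebibliography}{99}
\bibitem{A08} J.\,M.\,P. Albin, A continuous non-Brownian motion martingale with Brownian motion marginal distributions, \emph{Statist. Probab. Lett.} 78 (2008).
\bibitem{AM24} B. Allen and A. McAvoy, The coalescent in finite populations with arbitrary, fixed structure, arXiv:2207.02880.
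\bibitem{BK10} D. Blount and M.\,A. Kouritzin, On convergence determining and separating classes of functions, \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{CCC16} Y.-T. Chen, J. Choi, and J.\,T. Cox, On the convergence of densities of finite voter models to the Wright-Fisher diffusion, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem{Cox89} J.\,T. Cox, Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$, \emph{Ann. Probab.} 17 (1989).
\bibitem{DGP13} A. Depperschmidt, A. Greven, and P. Pfaffelhuber, Path-properties of the tree-valued Fleming-Viot process, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{EK86} S.\,N. Ethier and T.\,G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{GPW09} A. Greven, P. Pfaffelhuber, and A. Winter, Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees), \emph{Probab. Theory Related Fields} 145 (2009).
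\bibitem{GPW13} A. Greven, P. Pfaffelhuber, and A. Winter, Tree-valued resampling dynamics: martingale problems and applications, \emph{Probab. Theory Related Fields} 155 (2013).
\bibitem{G16} S. Gufler, Invariance principles for tree-valued Cannings chains, arXiv preprint, 2016.
\bibitem{HK07} K. Hamza and F.\,C. Klebaner, A family of non-Gaussian martingales with Gaussian marginals, \emph{J. Appl. Math. Stoch. Anal.} (2007).
\bibitem{KKL01} I. Kaj, S.\,M. Krone, and M. Lascoux, Coalescent theory for seed bank models, \emph{J. Appl. Probab.} 38 (2001).
\bibitem{K82} J.\,F.\,C. Kingman, The coalescent, \emph{Stochastic Process. Appl.} 13 (1982).
\bibitem{M00} M. M\"ohle, Total variation distances and rates of convergence for ancestral coalescent processes in exchangeable population models, \emph{Adv. in Appl. Probab.} 32 (2000).
\bibitem{M01} M. M\"ohle, Forward and backward diffusion approximations for haploid exchangeable population models, \emph{Stochastic Process. Appl.} 95 (2001).
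\bibitem{MS01} M. M\"ohle and S. Sagitov, A classification of coalescent processes for haploid exchangeable population models, \emph{Ann. Probab.} 29 (2001).
\bibitem{NK02} M. Nordborg and S.\,M. Krone, Separation of time scales and convergence to the coalescent in structured populations, in \emph{Modern Developments in Theoretical Population Genetics}, Oxford University Press, 2002.
\bibitem{O13} R.\,I. Oliveira, Mean field conditions for coalescing random walks, \emph{Ann. Probab.} 41 (2013).
\bibitem{SJ05} S. Sagitov and P. Jagers, The coalescent effective size of age-structured populations, \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem{Schw00} J. Schweinsberg, Coalescents with simultaneous multiple collisions, \emph{Electron. J. Probab.} 5 (2000).
\bibitem{SKKLN05} P. Sj\"odin, I. Kaj, S. Krone, M. Lascoux, and M. Nordborg, On the meaning and existence of an effective population size, \emph{Genetics} 169 (2005).
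\end{thebibliography}
\end{document}
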